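\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}

\title{Non-separating linkages in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz conjectured in 1975 that any two vertices of a sufficiently connected graph are joined by a path whose deletion leaves a $k$-connected graph. We prove this for every $k$, up to vertices of small degree: in a $Ck^3$-connected graph the path can be chosen so that, in what remains, no set of fewer than $k$ vertices separates two vertices of the $C'k^3$-core, and this core is nonempty. The same holds for linkages with any number of paths. In particular, the conjecture is true for $K_{1,r}$-free graphs, and whenever no neighbourhood is close to a linear forest. We also construct $(23k/9-3)$-connected tournaments which are not $k$-linked.
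\end{abstract}

\section{Introduction}

Let $s_1,\dots,s_\ell,t_1,\dots,t_\ell$ be distinct vertices of a graph, called \emph{terminals}. A \emph{linkage} is a family of disjoint paths $P_1,\dots,P_\ell$ in which $P_i$ runs from $s_i$ to $t_i$, and the graph is \emph{$\ell$-linked} if every choice of terminals admits one. Larman and Mani~\cite{LM} and Jung~\cite{Jung} proved that high connectivity implies linkedness. Their idea was to send the terminals into a dense subgraph by Menger's theorem and to pair them up there. Connectivity linear in $\ell$ is enough, by work of Bollob\'as and Thomason~\cite{BT} and of Thomas and Wollan~\cite{TW}. Pokrovskiy~\cite{Pok} proved the analogous linear bound for tournaments. Gir\~ao and Snyder~\cite{GS} then showed that the method of routing through a dense substructure also works in tournaments of large minimum out-degree; see~\cite{GPS,ZY} for sharper results.

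These theorems say nothing about what is left once the paths have been removed, and so they cannot be applied repeatedly. For tournaments this has been remedied: Kim, K\"uhn and Osthus~\cite{KKO} showed that any two vertices of a strongly $(k+14)$-connected tournament are joined by a directed path whose deletion leaves a strongly $k$-connected tournament. For graphs, the corresponding statement is a conjecture of Lov\'asz~\cite{Lov}.

\begin{conj}\label{conj:lov}
For every $k$ there is $f(k)$ such that any two vertices of an $f(k)$-connected graph $G$ are joined by a path $P$ for which $G-V(P)$ is $k$-connected.
\end{conj}

The case $k=1$ follows from a theorem of Tutte~\cite{Tutte}, and the case $k=2$ was settled by Kriesell~\cite{Kri} and by Chen, Gould and Yu~\cite{CGY}. Kawarabayashi and Ozeki~\cite{KO} studied the removal of several paths in these two cases. To our knowledge the conjecture is open for every $k\ge3$. For general $k$, Kawarabayashi, Lee, Reed and Wollan~\cite{KLRW} proved the weaker version in which only the \emph{edges} of the path are deleted.

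There are two ways in which deleting the vertices of a path can do damage. It may leave a vertex with too few neighbours, or it may leave two dense parts of the graph with a small cut between them. Our main result is that the second can always be avoided.

The \emph{$d$-core} of a graph is its largest subgraph of minimum degree at least $d$. A set $H$ of vertices is \emph{$k$-inseparable} in a graph $F$ if, for every set $S$ of fewer than $k$ vertices, $H\setminus S$ lies in a single component of $F-S$. Thus a graph with more than $k$ vertices is $k$-connected precisely when its vertex set is $k$-inseparable.

\begin{thm}\label{thm:main}
Let $k,\ell\ge1$ and $d=100(k^3+\ell)$, and let $G$ be a $10d$-connected graph. For any $\ell$ pairs of terminals there is a linkage $\mP$, consisting of induced paths, such that the $d$-core of $G-V(\mP)$ is nonempty and its vertex set is $k$-inseparable in $G-V(\mP)$.
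\end{thm}

We emphasize that this does not prove Conjecture~\ref{conj:lov} in full. Some vertices may fall outside the core, and the paths joining two vertices of the core may pass through them. However, this can happen only if some vertex has all but fewer than $d$ of its neighbours on $\mP$, and that is a local phenomenon. We therefore obtain the conjecture, for all $k$ and any number of paths, for large classes of graphs.

\begin{cor}\label{cor:main}
Let $k,\ell,d$ and $G$ be as in Theorem~\ref{thm:main}. Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] Whenever $\ell$ induced paths avoid a vertex, they avoid at least $d$ of its neighbours.
\item[(ii)] $G$ has no induced $K_{1,r}$, and $\delta(G)\ge d+2r\ell$.
\item[(iii)] Every vertex lies in a clique of order $d+2\ell+1$.
\end{enumerate}
Then for any $\ell$ pairs of terminals there is a linkage $\mP$ such that $G-V(\mP)$ is $k$-connected.
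\end{cor}

So Conjecture~\ref{conj:lov} holds for $K_{1,r}$-free graphs with $f(k)=O(k^3+r)$. More generally, for a $1000(k^3+1)$-connected graph to fail it, some neighbourhood must become a linear forest after the deletion of $O(k^3)$ vertices.

The proof combines the method of Larman, Mani and Jung with the device, familiar from~\cite{Tutte,Tho}, of making the well-connected part of the remainder as large as possible. The new ingredient is a way of rerouting the linkage through a badly connected dense subgraph which joins that subgraph to the rest and loses none of the connectivity already gained.

For tournaments, the least connectivity which forces $k$-linkedness is not known, and we do not determine it. We do show that it exceeds the lower bound of about $5k/2$ due to Gir\~ao, Popielarz and Snyder~\cite{GPS}; see Proposition~\ref{prop:tour}.

\subsection{Organization and Notation}

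In Section~\ref{sec:reroute} we prove the rerouting lemma. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The last section contains the construction for tournaments and two open problems.

Graphs are finite and simple, and we often identify a subgraph with its vertex set. For a family $\mP$ of paths, $V(\mP)$ is the union of their vertex sets. An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last; it may consist of one vertex. We shall use freely that a $k$-inseparable set remains so in any supergraph, and that its subsets are $k$-inseparable.

Besides Menger's theorem, we need three known results.
\begin{itemize}
\item (Mader~\cite{Mad}.) Every graph of average degree at least $4q$ has a $q$-connected subgraph.
\item (Thomas and Wollan~\cite{TW}.) Every $10m$-connected graph is $m$-linked.
\item (Perfect~\cite{Per}; see also Mason~\cite{Mas}.) Fix a set $K$ of vertices of a graph or digraph. Call a set $Z$ \emph{reachable} if there are $|Z|$ disjoint (directed) paths starting in $K$ whose set of last vertices is $Z$. Then the reachable sets are the independent sets of a matroid.
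\end{itemize}

\section{Rerouting through a dense subgraph}\label{sec:reroute}

Our aim in this section is the following lemma.

\begin{lem}\label{lem:grow}
Let $q=24(k^3+\ell)$, let $G$ be $q$-connected, and let $\mP$ be a linkage for $\ell$ pairs of terminals. Suppose that $H$ is a set of at least $q$ vertices which is $k$-inseparable in $G-V(\mP)$, and that $K$ is a $q$-connected subgraph disjoint from $H\cup V(\mP)$. Then there are a linkage $\mP'$ for the same terminals and a vertex $v\in K$ such that $H\cup\{v\}$ is $k$-inseparable in $G-V(\mP')$.
\end{lem}

Fix $G$, $H$, $K$ and the terminals as in the lemma. We shall first treat $K$ as though it were complete, and only at the end decide how the paths run inside it.

A \emph{system} is a family $\mQ$ of disjoint paths in $G-H$ which consists, for each $i$, of either an $s_i$--$t_i$ path avoiding $K$, or an $s_i$--$K$ path and a $t_i$--$K$ path. In the second case we say that $i$ is \emph{docked}. For $D\subseteq K\setminus V(\mQ)$, let $G(\mQ,D)$ be obtained from $G-V(\mQ)$ by deleting $K\setminus D$ and making $D$ a clique. Write $G(\mQ)=G(\mQ,K\setminus V(\mQ))$, and call $\mQ$ \emph{admissible} if $H$ is $k$-inseparable in $G(\mQ)$. The linkage $\mP$ is an admissible system.

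To measure how well $K$ is attached to $H$, form a graph $G^*$ from $G-H$ by adding, for each $h\in H$, a set of $k$ new vertices, the \emph{copies} of $h$. Each copy is adjacent precisely to the neighbours of $h$ outside $H$. Let $H^*$ be the set of all copies, and let $\lambda(\mQ)$ be the largest number of disjoint $K$--$H^*$ paths in $G^*-V(\mQ)$. The copies are needed because a vertex of $H$ may lie in a small cut between $K$ and $H$ and still depend on several paths through the side of that cut containing $K$.

\begin{lem}\label{lem:step}
Let $\mQ$ be an admissible system with $\lambda(\mQ)<k^2$. Then there are a system $\mQ'$ and a set $D\subseteq K\setminus V(\mQ')$ with $|D|<k^2$ such that $\lambda(\mQ')>\lambda(\mQ)$ and $H$ is $k$-inseparable in $G(\mQ',D)$.
\end{lem}

\begin{proof}
Put $j=\lambda(\mQ)$ and $F=G^*-V(\mQ)$. Call a set of $j$ vertices of $F$ a \emph{cut} if it meets every $K$--$H^*$ path in $F$. Cuts exist by Menger's theorem. For a cut $X$, let $B(X)$ be the union of the components of $F-X$ which meet $H^*$. Choose $X$ so that $B=B(X)$ is minimal under inclusion, and put $A=V(F)\setminus(X\cup B)$. Then
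\[
K\cap B=\varnothing,\qquad H^*\subseteq B\cup X,
\]
and there are no edges between $A$ and $B$. Let $O$ be the set of vertices of $V(\mQ)$ which have a neighbour in $B$.

We first show that releasing any one vertex of $O$ gives an extra route to $H^*$.

\begin{claim}\label{cl:out}
For every $z\in O$ there are $j+1$ disjoint $(X\cup\{z\})$--$H^*$ paths in $G^*[B\cup X\cup\{z\}]$.
\end{claim}

\begin{proof}
If not, then some set $Y$ of at most $j$ vertices of this graph meets all such paths. A $K$--$H^*$ path in $F$ stays in $B$ after its last vertex in $X$, so it meets $Y\setminus\{z\}$. Hence $z\notin Y$ and $Y$ is a cut. For the same reason, no path in $F-Y$ ending in $H^*$ meets $X$. Thus $B(Y)\subseteq B$, and so $B(Y)=B$ by minimality. In particular $Y\cap B=\varnothing$. But $z$ has a neighbour in $B$, from which we can reach $H^*$ inside $B$. This gives a $z$--$H^*$ path avoiding $Y$, a contradiction.
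\end{proof}

Next we release such a vertex, while keeping all of $X$ attached to $K$. Let $I\subseteq[\ell]$ contain all docked indices. Write
\[
Z_I=X\cup\{s_i,t_i:i\in I\},
\]
and let $R_I$ be the set of vertices on the $s_i$--$t_i$ paths of $\mQ$ with $i\notin I$. Call $I$ \emph{feasible} if $Z_I$ is reachable from $K$ in $G^*-B-R_I$. The set of docked indices is feasible: take the paths of $\mQ$ belonging to these indices, together with the initial segments, up to $X$, of $j$ disjoint $K$--$H^*$ paths in $F$. Fix a maximal feasible set $I$.

\begin{claim}\label{cl:in}
There is $z\in O\setminus(Z_I\cup R_I)$ such that $Z_I\cup\{z\}$ is reachable from $K$ in $G^*-B-R_I$.
\end{claim}

\begin{proof}
Consider the digraph obtained from $G^*-B$ by directing every edge both ways and then deleting all arcs whose tail is in $R_I$. The set $Z_I$ is reachable from $K$ in this digraph.

Since $G$ is $q$-connected and $|K|,|H|\ge q$, there are $q$ disjoint $K$--$H^*$ paths in $G^*$. Each of them meets $X\cup O$, and does so before it enters $B$. Stopping each path at its first vertex in $T=X\cup O\cup R_I$, we see that some $q$-subset of $T$ is reachable in the digraph. By the matroid property, $Z_I$ extends to a reachable set by adding
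\[
q-|Z_I|\ge q-k^2-2\ell>\ell
\]
vertices of $T\setminus Z_I$. Fix disjoint paths from $K$ to this larger set. They can meet $R_I$ only in their last vertices.

Suppose that two of the added vertices lie on the same $s_i$--$t_i$ path of $\mQ$, with $i\notin I$. Prolong the two corresponding paths along it, one to $s_i$ and the other to $t_i$. Together with the paths to $Z_I$, they show that $I\cup\{i\}$ is feasible, contrary to maximality. So at most $\ell$ of the added vertices are in $R_I$. As $X\subseteq Z_I$, any other added vertex lies in $O$, and can serve as $z$.
\end{proof}

Let $L_w$, for $w\in Z_I\cup\{z\}$, be disjoint paths from $K$ to $w$ in $G^*-B-R_I$, shortened so that each meets $K$ only in its first vertex. Every vertex of $H^*$ is in $B$ or in $X$, so the paths $L_{s_i}$ and $L_{t_i}$ avoid $H^*$. We can therefore define a system $\mQ'$ by taking $L_{s_i}$ and $L_{t_i}$ for $i\in I$, and keeping the $s_i$--$t_i$ path of $\mQ$ for $i\notin I$. Let $D$ be the set of first vertices of the paths $L_x$ with $x\in X$. Then $|D|=j<k^2$.

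Joining the paths $L_w$ with $w\in X\cup\{z\}$ to the paths of Claim~\ref{cl:out}, we obtain $j+1$ disjoint $K$--$H^*$ paths avoiding $V(\mQ')$. Hence $\lambda(\mQ')>\lambda(\mQ)$. It remains to check that no connectivity has been lost.

\begin{claim}\label{cl:safe}
$H$ is $k$-inseparable in $G(\mQ',D)$.
\end{claim}

\begin{proof}
Let $X_0=X\setminus H^*$, and let $H_0$ be the set of vertices of $H$ all of whose copies lie in $X$. Put
\[
M=(B\setminus H^*)\cup X_0\cup H,
\]
so that $A$ and $M$ partition the vertex set of $G(\mQ)$. We make three observations.

First, $G(\mQ)[M]$ is a subgraph of $G(\mQ',D)$. Indeed, $M$ avoids $V(\mQ')$. Moreover, a vertex $x\in M\cap K$ lies in $X_0$, so $L_x$ is trivial and $x\in D$.

Second, a vertex of $M$ with a neighbour in $A$, in the graph $G(\mQ)$, belongs to $X_0\cup H_0$. This is because $B$ avoids $K$ and sends no edge to $A$, and every vertex of $H\setminus H_0$ has a copy in $B$.

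Third, on identifying each copy with its original, the paths $L_x$ with $x\in X$ become paths in $G(\mQ',D)$. They start in $D$, meet $M$ only in their last vertices, and are disjoint outside $H$. Each vertex of $H_0$ is the last vertex of $k$ of them.

Now let $S$ be a set of fewer than $k$ vertices of $G(\mQ',D)$, and let $u,u'\in H\setminus S$. Define
\[
S'=(S\cap M)\cup\{x\in X_0:L_x\cap S\neq\varnothing\}.
\]
Each vertex of $S$ accounts for at most one vertex of $S'$, so $|S'|<k$. Also $u,u'\notin S'$. Since $\mQ$ is admissible, there is a path $W$ from $u$ to $u'$ in $G(\mQ)-S'$. The parts of $W$ inside $M$ are present in $G(\mQ',D)-S$.

Each excursion of $W$ into $A$ runs between two vertices of $(X_0\cup H_0)\setminus S'$. Every such vertex is joined to $D$ in $G(\mQ',D)-S$. For $x\in X_0\setminus S'$ we may use $L_x$, and for $h\in H_0\setminus S'$ one of the $k$ paths ending at $h$ avoids $S$. As $D\setminus S$ is a clique, every excursion can be replaced by a walk in $G(\mQ',D)-S$. Hence $u$ and $u'$ lie in the same component of this graph.
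\end{proof}

This completes the proof of Lemma~\ref{lem:step}.
\end{proof}

To replace the clique on $D$ by genuine paths, we use a standard consequence of linkedness.

\begin{lem}\label{lem:subdiv}
Let $J$ be a loopless multigraph with $n$ vertices and $m$ edges, and let $\Gamma$ be an $(n+10m)$-connected graph. Then $\Gamma$ contains a subdivision of $J$ with any prescribed distinct branch vertices.
\end{lem}

\begin{proof}
Delete the branch vertices. The remaining graph is $10m$-connected, and every branch vertex has at least $10m$ neighbours in it. For each end of each edge of $J$ choose a neighbour of the corresponding branch vertex, all $2m$ choices being distinct. Now link them in pairs by the theorem of Thomas and Wollan.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
If $\lambda(\mQ)\ge k^2$ for a system $\mQ$, then $G-V(\mQ)$ contains $k$ disjoint $K$--$H$ paths, since $k^2$ disjoint $K$--$H^*$ paths end in copies of at least $k$ different vertices.

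Suppose first that $\lambda(\mP)\ge k^2$. After the deletion of fewer than $k$ vertices from $G-V(\mP)$, what remains of $K$ is connected, and one of the $k$ paths just found survives. So we may take $\mP'=\mP$ and any $v\in K$.

Otherwise, apply Lemma~\ref{lem:step} repeatedly, starting from $\mP$. Each new system $\mQ'$ is admissible, because $G(\mQ',D)$ is a subgraph of $G(\mQ')$. We arrive at a system $\mQ$ and a set $D\subseteq K\setminus V(\mQ)$ such that $\lambda(\mQ)\ge k^2$, $|D|<k^2$, and $H$ is $k$-inseparable in $G(\mQ,D)$. Take $k$ disjoint $K$--$H$ paths in $G-V(\mQ)$, and let $D'$ be the set of their first vertices. Choose a set $U$ of $k$ vertices in $K\setminus(D\cup D'\cup V(\mQ))$.

Let $J$ consist of the complete bipartite graph between $U$ and $D\cup D'$, together with one edge for each docked index, joining the ends in $K$ of its two paths. Then $J$ has at most $k^2+2k+2\ell$ vertices and at most $k^3+k^2+\ell$ edges. By Lemma~\ref{lem:subdiv} and the choice of $q$, the graph $K$ contains a subdivision of $J$ with these branch vertices. The subdivided edges of the docked indices complete $\mQ$ to a linkage $\mP'$. The graph $G-V(\mP')$ contains the subdivided bipartite graph, the $k$ paths from $D'$ to $H$, and all of $G(\mQ,D)$ except possibly some edges inside $D$.

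Fix $v\in U$, and let $S$ be a set of fewer than $k$ vertices of $G-V(\mP')$. For some $u\in U$, the set $S$ contains neither $u$ nor an interior vertex of a subdivided edge at $u$. Hence $D\setminus S$ lies in one component of $G-V(\mP')-S$. Since $H$ is $k$-inseparable in $G(\mQ,D)$, it follows that $H\setminus S$ lies in one component too. Finally, $v$ sends $k$ paths through $D'$ to $H$ which are disjoint apart from $v$. If $v\notin S$, then one of them avoids $S$. Thus $H\cup\{v\}$ is $k$-inseparable in $G-V(\mP')$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first find a linkage which avoids some highly connected subgraph. We then enlarge the inseparable set using Lemma~\ref{lem:grow}, until no dense subgraph is left outside it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=|V(G)|$ and $q=24(k^3+\ell)$, and note that $d\ge4q+k$.

Apply Lemma~\ref{lem:subdiv} to the multigraph with four parallel edges between $s_i$ and $t_i$ for each $i$. This gives four linkages which share only the terminals. At least $(5d-2\ell)n$ edges of $G$ avoid the terminals, and each such edge meets at most two of the four linkages. So one of the linkages avoids at least half of these edges, and deleting it leaves a graph of average degree at least $5d-2\ell\ge4d$. By Mader's theorem, this graph has a $d$-connected subgraph $G_0$.

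Now choose a linkage $\mP$ and a set $H\supseteq V(G_0)$ which is $k$-inseparable in $G-V(\mP)$, with $|H|$ as large as possible. Such a pair exists by the previous paragraph. Replacing a path by a path on a subset of its vertices only enlarges $G-V(\mP)$, so we may assume that the paths of $\mP$ are induced. Let $\Gamma$ be the $d$-core of $G-V(\mP)$. It contains $G_0$, so it is nonempty, and it suffices to show that $V(\Gamma)\subseteq H$.

Suppose not. A vertex outside $H\cup V(\mP)$ has fewer than $k$ neighbours in $H$, as otherwise it could be added to $H$. Hence $\Gamma-H$ has minimum degree greater than $d-k\ge4q$, and by Mader's theorem it contains a $q$-connected subgraph $K$. This subgraph is disjoint from $H\cup V(\mP)$, and $|H|>d\ge q$. Lemma~\ref{lem:grow} now yields a linkage $\mP'$ and a vertex $v\notin H$ such that $H\cup\{v\}$ is $k$-inseparable in $G-V(\mP')$. This contradicts the choice of $H$.
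\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take the linkage $\mP$ given by Theorem~\ref{thm:main}. If (i) holds, then $G-V(\mP)$ has minimum degree at least $d$, so it is its own $d$-core. It has more than $k$ vertices and its vertex set is $k$-inseparable, so it is $k$-connected.

Each of the other conditions implies (i). For (ii), any $2r-1$ vertices of an induced path include $r$ independent ones, so a vertex outside the path has at most $2r-2$ neighbours on it. For (iii), an induced path contains at most two vertices of a clique.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

It is natural to try to remove the exceptional vertices in Theorem~\ref{thm:main} by shortcutting the linkage through any vertex that has most of its neighbours on it. The difficulty is that such a vertex may lie on one of the paths which hold the core together. We are unable to deal with this even in the following special case of Conjecture~\ref{conj:lov}.

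\begin{prob}
Is there a function $g$ such that any two vertices of a $g(k)$-connected graph $G$ are joined by a path $P$ for which $G-V(P)$ is connected and has minimum degree at least $k$?
\end{prob}

We end by returning to tournaments, where paths are directed and connectivity means strong connectivity. The following construction gains over $5k/2$ by a parity obstruction. Some pairs of terminals have private neighbours which supply the connectivity, but these are arranged in triangles, so that only one pair in three can be linked through them.

\begin{prop}\label{prop:tour}
For every $k$ divisible by $9$ there is a $(23k/9-3)$-connected tournament which is not $k$-linked.
\end{prop}

\begin{proof}
Write $k=9m$, and partition $[k]$ into sets $I_1,I_2,I_3$ of size $3m$. Let $\pi$ be a permutation of $I_3$ consisting of $m$ cycles of length three. Put $X_a=\{x_i:i\in I_a\}$ and $Y_a=\{y_i:i\in I_a\}$ for $a=1,2,3$, and let $X$ and $Y$ be their unions. Take any $23m$-connected tournament $W$ whose vertex set is partitioned into a set $\Sigma$ of size $8m-1$, a set $\{v_i:i\in I_3\}$, and two sets $U_1,U_2$ of size at least $23m$. We extend it to a tournament $T$ on $W\cup X\cup Y$ as follows, where $A\to B$ means that all edges between $A$ and $B$ are directed from $A$ to $B$.
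\begin{itemize}
\item $x_i\to y_j$ for $i\ne j$, and $y_i\to x_i$.
\item $X\to\Sigma\to Y$ and $X_2\to U_1\to Y_1$. Also $x_i\to v_i$ and $v_{\pi(i)}\to y_i$ for $i\in I_3$.
\item All other edges between $W$ and $X$ are directed towards $X$, and all other edges between $W$ and $Y$ are directed towards $W$.
\item $X_1\cup X_3\to X_2$ and $Y_1\to Y_2\cup Y_3$. Edges inside $X_2$ and inside $Y_1$ are arbitrary.
\item Each of $X_1\cup X_3$ and $Y_2\cup Y_3$ induces a $(3m-1)$-connected tournament.
\end{itemize}
For the last item, delete one vertex from the $3m$-connected tournament on $\mathbb{Z}_{6m+1}$ in which $a$ dominates $a+1,\dots,a+3m$.

Suppose that there are disjoint paths from $x_i$ to $y_i$ for all $i\in[k]$. Their interiors are nonempty and lie in $W$. The $6m$ paths with $i\in I_1\cup I_2$ all meet $\Sigma$. A path with $i\in I_3$ which avoids $\Sigma$ contains both $v_i$ and $v_{\pi(i)}$, so there is at most one such path for each cycle of $\pi$. Hence at least $8m$ of the paths meet $\Sigma$, which is impossible.

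Now delete a set $Z$ of at most $23m-4$ vertices. The tournament $W-Z$ is strongly connected, and neither $U_1$ nor $U_2$ is contained in $Z$. So every remaining vertex of $X\cup Y_1$ can be reached from $W-Z$, and every remaining vertex of $X_2\cup Y$ can reach $W-Z$.

Suppose that some $x_i\in(X_1\cup X_3)\setminus Z$ cannot reach $W-Z$. Then $Z$ contains the $20m-2$ vertices of $\Sigma\cup X_2\cup(Y\setminus\{y_i\})$, and at most $3m-2$ others. Consequently $(X_1\cup X_3)\setminus Z$ is strongly connected, and there is $j\in I_3$ with $x_j,v_j\notin Z$. So $x_i$ reaches $v_j$, a contradiction. Symmetrically, using $\Sigma\cup Y_1\cup(X\setminus\{x_i\})$ and the edges $v_{\pi(j)}y_j$, every $y_i\in(Y_2\cup Y_3)\setminus Z$ can be reached from $W-Z$. Thus $T-Z$ is strongly connected, and $T$ is $(23m-3)$-connected.
\end{proof}

\begin{prob}
Is every $(23/9+o(1))k$-connected tournament $k$-linked?
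\end{prob}

\begin{thebibliography}{99}
\small

\bibitem{BT} B.~Bollob\'as and A.~Thomason, \emph{Highly linked graphs}, Combinatorica \textbf{16} (1996).

\bibitem{CGY} G.~Chen, R.~J.~Gould and X.~Yu, \emph{Graph connectivity after path removal}, Combinatorica \textbf{23} (2003).

\bibitem{GPS} A.~Gir\~ao, K.~Popielarz and R.~Snyder, \emph{$(2k+1)$-connected tournaments with large minimum out-degree are $k$-linked}, arXiv:1912.00710.

\bibitem{GS} A.~Gir\~ao and R.~Snyder, \emph{Highly linked tournaments with large minimum out-degree}, arXiv:1801.08249.

\bibitem{Jung} H.~A.~Jung, \emph{Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen}, Math. Ann. \textbf{187} (1970).

\bibitem{KLRW} K.~Kawarabayashi, O.~Lee, B.~Reed and P.~Wollan, \emph{A weaker version of Lov\'asz' path removal conjecture}, J. Combin. Theory Ser. B \textbf{98} (2008).

\bibitem{KO} K.~Kawarabayashi and K.~Ozeki, \emph{Non-separating subgraphs after deleting many disjoint paths}, J. Combin. Theory Ser. B \textbf{101} (2011).

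\bibitem{KKO} J.~Kim, D.~K\"uhn and D.~Osthus, \emph{Bipartitions of highly connected tournaments}, SIAM J. Discrete Math. \textbf{30} (2016).

\bibitem{Kri} M.~Kriesell, \emph{Induced paths in 5-connected graphs}, J. Graph Theory \textbf{36} (2001).

\bibitem{LM} D.~G.~Larman and P.~Mani, \emph{On the existence of certain configurations within graphs and the 1-skeletons of polytopes}, Proc. London Math. Soc. \textbf{20} (1970).

\bibitem{Lov} L.~Lov\'asz, \emph{Problems in graph theory}, in: Recent Advances in Graph Theory (M.~Fiedler, ed.), Academia, Prague, 1975.

\bibitem{Mad} W.~Mader, \emph{Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte}, Abh. Math. Sem. Univ. Hamburg \textbf{37} (1972).

\bibitem{Mas} J.~H.~Mason, \emph{On a class of matroids arising from paths in graphs}, Proc. London Math. Soc. \textbf{25} (1972).

\bibitem{Per} H.~Perfect, \emph{Applications of Menger's graph theorem}, J. Math. Anal. Appl. \textbf{22} (1968).

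\bibitem{Pok} A.~Pokrovskiy, \emph{Highly linked tournaments}, arXiv:1406.7552.

\bibitem{TW} R.~Thomas and P.~Wollan, \emph{An improved linear edge bound for graph linkages}, European J. Combin. \textbf{26} (2005).

\bibitem{Tho} C.~Thomassen, \emph{Nonseparating cycles in $k$-connected graphs}, J. Graph Theory \textbf{5} (1981).

\bibitem{Tutte} W.~T.~Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. \textbf{13} (1963).

\bibitem{ZY} J.~Zhou and J.~Yan, \emph{Proof of the linkage conjecture for highly connected tournaments}, arXiv:2507.22651.

\end{thebibliography}

\end{document}
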